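\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Ornstein--Zernike decay and a binding transition for Wilson lines
in the free phase of the $\Z_2$ lattice Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

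\begin{document}
\maketitle

\begin{abstract}
Straight Wilson lines in the free phase of the $\Z_2$ lattice Higgs model on
$\Z^m$ have been predicted to have Ornstein--Zernike decay. Forsstr\"om proved
this for small $\kappa$ when $\beta$ diverges with the length of the line. We
find the exact asymptotics for every fixed large $\beta$ and small $\kappa$.
For $m\geq4$, there is a curve $\kappa_*(\beta)\asymp e^{-8(m-1)\beta}$ with
Ornstein--Zernike decay above it and a pure perimeter law below it, and we also
determine the decay on the curve. For $m=3$, a pure perimeter law holds
throughout this region.
\end{abstract}

\section{Introduction}

The Ising lattice Higgs model couples a $\Z_2$ gauge field to a matter field.
Let $m\geq3$ and $B_N=[-N,N]^m\cap\Z^m$. Write $C_k(B_N)$ for the set of
oriented $k$-cells of $B_N$, and put $\rho(j)=(-1)^j$ for $j\in\Z_2$. For
$\beta,\kappa\geq0$, the model is the probability measure
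\begin{equation}\label{eq:model}
 \mu_{N,\beta,\kappa}(\sigma)\coloneqq Z_{N,\beta,\kappa}^{-1}
 \exp\Bigl(\beta\sum_{p\in C_2(B_N)}\rho(\dd\sigma(p))
 +\kappa\sum_{e\in C_1(B_N)}\rho(\sigma(e))\Bigr)
\end{equation}
on $\Z_2$-valued $1$-forms $\sigma$. This is the normalization of~\cite{F25},
in which each cell is counted with both orientations. Expectations of local
functions converge as $N\to\infty$ by Griffiths' inequalities, and we write
$\langle\cdot\rangle_{\beta,\kappa}$ for the limit. We study the \emph{Wilson
line observable} $W_{\gamma_n}\coloneqq\prod_{e\in\gamma_n}\rho(\sigma(e))$,
where $\gamma_n$ is the straight path from the origin to $(n,0,\dots,0)$.

Bricmont and Fr\"ohlich~\cite{BF83} proposed to tell the phases of the model
apart by the corrections to the exponential decay of
$\langle W_{\gamma_n}\rangle_{\beta,\kappa}$. In the form stated
in~\cite{F24b,F25}, the prediction is that there is no correction (a \emph{pure
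perimeter law}) in the Higgs/confinement regime, and a power-law correction
(\emph{Ornstein--Zernike decay}) in the free phase, where $\beta$ is large and
$\kappa$ is small. The second half is modelled on the case $\beta=\infty$. There
one obtains the two-point function of the Ising model, which for subcritical
$\kappa$ satisfies~\cite{CIV}
\begin{equation}\label{eq:ising}
 \langle W_{\gamma_n}\rangle_{\infty,\kappa}\sim
 \frac{C_\kappa e^{-c_\kappa n}}{n^{(m-1)/2}} .
\end{equation}

Put $\xi_\beta\coloneqq e^{-8(m-1)\beta}$. Forsstr\"om proved the pure perimeter
law for small $\beta$ and for large $\kappa$ in~\cite{F24b}. The main theorem
of~\cite{F25} states that, for small $\kappa$, \eqref{eq:ising} persists up to a
bounded factor along sequences $\beta_n\to\infty$ for which $n\xi_{\beta_n}$ has
a finite limit.\footnote{The exponent is printed as $\sqrt{m-1}$ in~\cite{F25}.
It is taken from~\eqref{eq:ising}, and should read $(m-1)/2$.} This leaves open
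what happens at any given point of the free phase. Our first theorem answers
this question for all large $\beta$ and small $\kappa$. For $d\geq3$, let
\[
 J_d\coloneqq\int_{[-\pi,\pi]^d}\frac1{\cE(p)}\,\frac{dp}{(2\pi)^d},
 \qquad\text{where }\cE(p)\coloneqq2\sum_{i=1}^d(1-\cos p_i).
\]

\begin{theorem}\label{thm:main}
Let $m\geq3$. There are $\beta_0<\infty$ and $\kappa_0>0$ such that for all
$\beta\in(\beta_0,\infty)$ and $\kappa\in(0,\kappa_0)$,
\begin{equation}\label{eq:main}
 \langle W_{\gamma_n}\rangle_{\beta,\kappa}\sim
 \frac{C_{\beta,\kappa}\,e^{-c_{\beta,\kappa}n}}{p_{\beta,\kappa}(n)}
 \qquad\text{as }n\to\infty,
\end{equation}
where $C_{\beta,\kappa},c_{\beta,\kappa}\in(0,\infty)$ and $p_{\beta,\kappa}$ is
as follows.
\begin{enumerate}[label=(\roman*)]
\item If $m=3$, then $p_{\beta,\kappa}(n)=1$.
\item If $m\geq4$, there is a real analytic function
$\kappa_*\colon(\beta_0,\infty)\to(0,\kappa_0)$, with
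$\kappa_*(\beta)=2J_{m-1}\,\xi_\beta\,(1+O(e^{-4\beta}))$, such that
\[
 p_{\beta,\kappa}(n)=
 \begin{cases}
  n^{(m-1)/2}&\text{if }\kappa>\kappa_*(\beta),\\
  n^{1/2}&\text{if }\kappa=\kappa_*(\beta)\text{ and }m=4,\\
  \log n&\text{if }\kappa=\kappa_*(\beta)\text{ and }m=5,\\
  1&\text{if }\kappa=\kappa_*(\beta)\text{ and }m\geq6,\\
  1&\text{if }\kappa<\kappa_*(\beta).
 \end{cases}
\]
\end{enumerate}
If $m=3$ or $\kappa<\kappa_*(\beta)$, the relative error in~\eqref{eq:main} is
exponentially small in $n$.
\end{theorem}

For $m\geq4$, this proves the predicted Ornstein--Zernike decay at fixed
parameters, for every small $\kappa$ and all $\beta$ larger than a constant
depending on $\kappa$. It also shows that the prediction fails on an open subset
of the free phase in every dimension $m\geq3$.

Our second theorem concerns diverging $\beta_n$. For $m\geq4$ no growth
condition is needed, and for $m=3$ we find the threshold.

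\begin{theorem}\label{thm:seq}
Let $m\geq3$ and $\kappa\in(0,\kappa_0)$. The rate $\bar c_{\beta,\kappa}$
defined in~\eqref{eq:cbar} satisfies
\begin{equation}\label{eq:rate}
 \bar c_{\beta,\kappa}=c_\kappa+c'_\kappa\xi_\beta+O(\xi_\beta e^{-4\beta}),
 \qquad\text{where }c'_\kappa=4+O(\kappa).
\end{equation}
Given $\beta_n\to\infty$, put
$r_n\coloneqq n^{(m-1)/2}e^{\bar c_{\beta_n,\kappa}n}
\langle W_{\gamma_n}\rangle_{\beta_n,\kappa}$.
\begin{enumerate}[label=(\roman*)]
\item If $m\geq4$, then $r_n\to C_\kappa$.
\item If $m=3$, there is a constant $\lambda_\kappa=2\pi\kappa(1+O(\kappa))$
such that the following holds. If $\xi_{\beta_n}\log n\to\lambda<\lambda_\kappa$,
then $r_n\to C_\kappa(1-\lambda/\lambda_\kappa)^{-2}$. If
$\liminf_n\xi_{\beta_n}\log n>\lambda_\kappa$, then $r_n$ grows faster than any
power of $n$.
\end{enumerate}
\end{theorem}

If $n\xi_{\beta_n}\to y<\infty$, Theorem~\ref{thm:seq} recovers the theorem
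of~\cite{F25} for $m\geq3$, and shows that its prefactor converges to
$C_\kappa e^{-c'_\kappa y}$.

The proofs go as follows. A high temperature expansion in $\kappa$ produces a
random path $\gamma$ between the endpoints of $\gamma_n$, whose transverse steps
have weight $\tanh2\kappa$. To leading order, vortices cost $2\xi_\beta$ for
each edge of $\gamma+\gamma_n$. Common edges cancel in this sum, so $\gamma$
gains $4\xi_\beta$ whenever it uses an edge of $\gamma_n$. This suggests a
pinning problem for a random walk on $\Z^{m-1}$. To make this exact, we divide
out the self-energy of $\gamma_n$ and derive a renewal equation which keeps
vortices of all sizes. Its kernel is the sum of a translation invariant part, an
attraction of rank one, and a remainder which is small compared to the
attraction, whatever the ratio of $\kappa$ and $\xi_\beta$. The weights have no
definite sign, so probabilistic renewal theorems do not apply. Instead, we use
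positivity of the transfer matrix, which lets us read off the asymptotics from
the generating function on the real axis.

\subsection{Related papers}

The closest work is~\cite{F25}, and we start from the same two expansions. The
expansion of the free phase in loops and vortices goes back to Marra and
Miracle-Sol\'e~\cite{MM}, and was used in~\cite{F24} to study the
Marcu--Fredenhagen ratio at fixed parameters. Charged particles in this phase
were constructed in~\cite{BaF,BaN}.

The interpretation of the correction in terms of the binding of a dynamical
charge to a static one, and the random walk picture behind it, are due to
Bricmont and Fr\"ohlich~\cite{BF83,BF85,BF87}. The possibility that such a bound
state survives in a part of the free phase has also been raised in the physics
literature; see Fredenhagen and Marcu~\cite{FM}. We claim no novelty for this
picture. Our contribution is the proof of the asymptotics in
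Theorems~\ref{thm:main} and~\ref{thm:seq}.

The corrections in Theorem~\ref{thm:main} agree with those of the homogeneous
pinning model~\cite[Chapter~2]{Gia}. For percolation and Potts models with a
line of modified couplings, it was shown in~\cite{FIV,OV} that any attraction
pins in dimensions two and three, that the threshold is nontrivial in higher
dimensions, and that the decay in the pinned regime is purely exponential. Those
results do not apply to~\eqref{eq:model}, and sharp asymptotics in the unpinned
and critical regimes are listed as an open problem in~\cite{OV}.

Several of our tools are classical. These are the decomposition into irreducible
pieces from Ornstein--Zernike theory~\cite{PL,BF85,CIV}, positivity of the
transfer matrix~\cite{OS}, and the reduction of a weakly coupled bound state
problem to one of rank one, as in~\cite{Sim}.

\subsection{Structure of paper}

Section~\ref{sec:background} contains the notation, the two expansions, and the
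spectral representation. Section~\ref{sec:bounds} derives the renewal equation
and estimates its terms. Both theorems are proved in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

This section collects standard material. We include proofs, since we need the
expansions in infinite volume and in a local form.

\subsection{Notation}

We put
\[
 d\coloneqq m-1,\quad t\coloneqq\tanh2\kappa,\quad u\coloneqq e^{-4\beta},\quad
 \xi\coloneqq u^{2d}=\xi_\beta,\quad\eps\coloneqq|t|+|u|,
\]
and $w_n\coloneqq\langle W_{\gamma_n}\rangle_{\beta,\kappa}$, with $w_0=1$. We
always assume that $\eps$ is smaller than a constant depending only on $m$.
Unless we say otherwise, the constants $C,c>0$ and those implicit in $O(\cdot)$
depend only on $m$. Points of $\Z^m$ are written $(i,x)\in\Z\times\Z^d$, and
$B_\infty\coloneqq\Z^m$.

\subsubsection{Discrete exterior calculus}

As the group is $\Z_2$, we ignore orientations and identify forms and chains
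with sets of cells. Addition is then symmetric difference, and $|X|$ is the
number of cells of $X$. We write $\dd$ for the exterior derivative and
$\partial$ for the boundary. A \emph{primitive} of a $2$-form $\omega$ is a
$1$-form $\sigma$ with $\dd\sigma=\omega$. Cells are viewed as closed subsets of
$\R^m$, and $\dist$ and $\diam$ refer to the supremum norm. A \emph{box} is a
product of $m$ nondegenerate compact intervals with integer endpoints. For a
finite nonempty set $X$ of cells, $Q(X)$ is the smallest box whose interior
contains $X$.

\subsubsection{Paths}

A \emph{path} from $v$ to $v'$ is a finite connected subgraph $\gamma$ which
contains $v$ and $v'$ and satisfies $\partial\gamma=v+v'$. If $v=v'$, it may be
a single vertex. We write $|\gamma|$ for its number of edges. Every path has an
Euler trail, so at most $(2m)^j$ paths with $j$ edges start at a given vertex. A
\emph{loop} is a finite nonempty connected set of edges with empty boundary.

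\subsubsection{Vortices}

Two plaquettes of $B_N$, $N\leq\infty$, are \emph{adjacent} if they are faces of
a common $3$-cell of $B_N$. A \emph{vortex} is a finite nonempty closed $2$-form
which is connected for this relation. A loop or vortex $\eta$ satisfies
$\diam\eta\leq|\eta|$. For an edge $e$ of $\Z^m$, let
$\omega_e\coloneqq\dd\{e\}$ and $Q_e\coloneqq Q(\omega_e)$. The box $Q_e$ has the
same center as $e$. Its side in the direction of $e$ has length $3$, and its
other sides have length $4$. In particular, $Q_e$ determines $e$.

\begin{lemma}\label{lem:vortex}
Let $\omega$ be a vortex in $B_N$.
\begin{enumerate}[label=(\alph*)]
\item There is a primitive of $\omega$ all of whose edges are within distance
$|\omega|+2$ of $\omega$. If $N=\infty$, there is one contained in $Q(\omega)$.
\item If $N=\infty$, then $|\omega|\geq2d$, with equality if and only if
$\omega=\omega_e$ for some $e$.
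\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $2N<|\omega|+2$, any primitive will do. Otherwise $Q=Q(\omega)$ has
diameter at most $|\omega|+2\leq 2N$. Let $Q'$ and $S$ be the intersections of
$[-N,N]^m$ with $Q$ and with the topological boundary of $Q$. The pair $(Q',S)$
is a product of $m$ pairs, each consisting of an interval and one or both of its
endpoints. By the K\"unneth formula, its cohomology vanishes outside degree
$m\geq3$. Since $\omega$ is closed and vanishes on $S$, it has a primitive on
$Q'$ which vanishes on $S$. Extend this primitive by zero.

(b) Let $p\in\omega$. The $2(m-2)$ three-cells containing $p$ meet pairwise only
in $p$. Each has a second face in $\omega$, and this face is not in the plane of
$p$. By (a), that plane contains an even number of plaquettes of $\omega$, and
hence a second one, $p'$. Thus $|\omega|\geq2(m-2)+2=2d$.

Suppose that equality holds. Counting from both $p$ and $p'$, we see that every
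other $p''\in\omega$ lies in a $3$-cell $p\times I$ and in a $3$-cell
$p'\times I'$, where $I,I'$ are unit segments orthogonal to the plane. So
$p''\subseteq(p\cap p')\times I$. This forces $p\cap p'$ to be an edge $e$ of
$p''$. Hence $\omega\subseteq\omega_e$, and $|\omega_e|=2d$.
\end{proof}

For a vortex $\omega$ and a finite edge set $\eta$ with $\partial\eta=\emptyset$,
let $\chi_\omega(\eta)\coloneqq\rho(\sigma(\eta))$, where $\sigma$ is a primitive
of $\omega$. By Stokes' theorem, this does not depend on $\sigma$. When
$N=\infty$, we extend $\chi_\omega$ to all edge sets $\eta$ by averaging
$\rho(\sigma(\eta))$ over those primitives in $Q(\omega)$ which have the fewest
edges. The extension respects all lattice symmetries, is bounded by $1$, and
depends only on the edges of $\eta$ in $Q(\omega)$. Moreover,
$\chi_{\omega_e}(\eta)=1-2\cdot\one(e\in\eta)$.

\subsection{The high temperature expansion}

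Loops and vortices are called \emph{polymers}. Put $\phi(\eta)=t^{|\eta|}$ for a
loop and $\phi(\omega)=u^{|\omega|}$ for a vortex. We define a symmetric
interaction $\iota$ as follows. It equals $0$ for two loops with a common vertex
and for two vortices containing equal or adjacent plaquettes. It equals
$\chi_\omega(\eta)$ for a vortex $\omega$ and a loop $\eta$, and $1$ in all other
cases. For $N<\infty$ and a function $\psi$ on the polymers in $B_N$, let
\[
 \mathcal Z_N(\psi)\coloneqq\sum_{S}\prod_{\eta\in S}\psi(\eta)
 \prod_{\{\eta,\eta'\}\subseteq S}\iota(\eta,\eta'),
\]
where $S$ runs over all sets of polymers and the last product over pairs of
distinct elements. Given edge sets $\gamma$ and $\ell$, put
$\zeta_\omega(\gamma,\ell)\coloneqq\chi_\omega(\gamma+\ell)$ for a vortex
$\omega$. For a loop $\eta$, let $\zeta_\eta(\gamma,\ell)$ be the indicator that
no edge of $\gamma$ meets $\eta$.

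For each edge, write $e^{2\kappa\rho(\sigma(e))}=\cosh(2\kappa)
(1+t\rho(\sigma(e)))$, and expand the product. After averaging over gauge
transformations, the edge sets which contribute to the unnormalized expectation
of $W_{\gamma_n}$ are those with boundary $\partial\gamma_n$. Such a set is a
vertex-disjoint union of loops and one path from $(0,0)$ to $(n,0)$. The summand
now depends only on $\dd\sigma$. All closed $2$-forms have the same number of
primitives, and each splits uniquely into non-adjacent vortices. Hence, for
$1\leq n\leq N$,
\begin{equation}\label{eq:ht}
 \mu_{N,\beta,\kappa}(W_{\gamma_n})=\sum_{\gamma\colon(0,0)\to(n,0)}t^{|\gamma|}\,
 \frac{\mathcal Z_N\bigl(\phi\,\zeta_\cdot(\gamma,\gamma_n)\bigr)}
 {\mathcal Z_N(\phi)},
\end{equation}
where the sum is over paths in $B_N$. Compare~\cite[Section~5]{F24}.

\subsection{The cluster expansion}

A \emph{cluster} is a tuple $\cC=(\eta_1,\dots,\eta_k)$ of polymers for which
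the graph on $\{1,\dots,k\}$ with edges $\{ij:\iota(\eta_i,\eta_j)\neq1\}$ is
connected. Put $\|\cC\|=\sum_i|\eta_i|$, $\psi(\cC)=\prod_i\psi(\eta_i)$, and
\[
 U(\cC)\coloneqq\frac1{k!}\sum_{\mathcal G}\prod_{ij\in\mathcal G}
 \bigl(\iota(\eta_i,\eta_j)-1\bigr),
\]
where $\mathcal G$ runs over the connected graphs on $\{1,\dots,k\}$. We use the
following result~\cite[Proposition~5.3 and Theorem~5.4]{FV}. Consider a finite
set of polymers with a symmetric interaction such that $|\iota|\leq1$ and
$\iota(\eta,\eta)=0$. If
\begin{equation}\label{eq:KP}
 \sum_\eta|\psi(\eta)|e^{|\eta|}\,|\iota(\eta,\eta')-1|\leq|\eta'|
 \qquad\text{for all }\eta',
\end{equation}
then the partition function equals $\exp\sum_\cC U(\cC)\psi(\cC)$, and
$\sum_{\cC\ni\eta}|U(\cC)\psi(\cC)|\leq|\psi(\eta)|e^{|\eta|}$ for all $\eta$.

\begin{lemma}\label{lem:cluster}
Every cluster satisfies $\diam Q(\cC)\leq6\|\cC\|$. There is $\eps_1>0$ such
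that, for all $N\leq\infty$, condition~\eqref{eq:KP} holds whenever
$|\psi(\eta)|\leq\eps_1^{|\eta|}$, and for every vertex $v$,
\begin{equation}\label{eq:clustersum}
 \sum_{\cC\colon\dist(v,\cC)\leq6\|\cC\|}|U(\cC)|\,\eps_1^{\|\cC\|}\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\iota(\eta,\eta')\neq1$ implies
$\dist(\eta,\eta')\leq3\min(|\eta|,|\eta'|)$. This is clear for polymers of the
same type. Suppose that $\chi_\omega(\eta)=-1$. Then $\eta$ meets every primitive
of $\omega$, so the distance is at most $3|\omega|$ by Lemma~\ref{lem:vortex}.
Also, $\eta$ bounds a set of plaquettes in the smallest product of intervals
containing it. This set meets $\omega$, so the distance is at most $|\eta|$. This
proves the claim. Applying it along a spanning tree gives
$\diam\cC\leq4\|\cC\|$, and the first assertion follows.

At most $C^j$ polymers of size $j$ are within distance $3j$ of a given vertex,
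and $\eta'$ has at most $4|\eta'|$ vertices. Hence~\eqref{eq:KP} holds for
$\psi(\eta)=\eps_2^{|\eta|}$ if $\eps_2$ is small. For this $\psi$, the sum of
$|U(\cC)\psi(\cC)|$ over the clusters through a given vertex is at most $C$. For
$N=\infty$, this follows by exhausting with finite sets of polymers. The sum
in~\eqref{eq:clustersum} is thus at most
$C\sum_{j\geq1}(12j+1)^m(\eps_1/\eps_2)^j$, which is at most $1$ for small
$\eps_1$.
\end{proof}

For a box $Q$ and arbitrary edge sets $\gamma,\ell$ in $\Z^m$, define
\[
 \Phi_Q(\gamma,\ell)\coloneqq\sum_{\cC\colon Q(\cC)=Q}U(\cC)\phi(\cC)
 \Bigl(\prod_{\eta\in\cC}\zeta_\eta(\gamma,\ell)-1\Bigr),
\]
where the clusters are those of $B_\infty$. The function $\Phi_Q$ depends only on
the edges of $\gamma$ and $\ell$ in $Q$. It is unchanged when a lattice symmetry
is applied to $(Q,\gamma,\ell)$. We claim that, for $n\geq1$,
\begin{equation}\label{eq:expansion}
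 w_n=\sum_{\gamma\colon(0,0)\to(n,0)}t^{|\gamma|}
 \exp\Bigl(\sum_Q\Phi_Q(\gamma,\gamma_n)\Bigr).
\end{equation}
To see this, expand both partition functions in~\eqref{eq:ht}. By
Lemma~\ref{lem:vortex}(a), a cluster cancels unless it is within distance
$3\|\cC\|$ of $\gamma\cup\gamma_n$. By~\eqref{eq:clustersum}, the clusters with
$\|\cC\|\geq j$ contribute at most $2(|\gamma|+n+2)(\eps/\eps_1)^j$ to the
exponent, uniformly in $N$. For fixed $\gamma$ and $j$, the smaller clusters
contribute the same amount in $B_N$ as in $B_\infty$ once $N$ is large. Dominated
convergence gives~\eqref{eq:expansion}. The argument also applies when $u=0$, and
shows that $w_n$ is continuous there.

\subsection{The spectral representation}

\begin{lemma}\label{lem:spectral}
For $\beta,\kappa\in[0,\infty)$, there is a probability measure $\nu$ on $[0,1]$
such that $w_n=\int x^n\,\nu(dx)$ for all $n\geq0$.
\end{lemma}

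\begin{proof}
Consider the model in $[-N',N']\times[-N,N]^d$. For $1$-forms $\sigma,\sigma'$ on
the slice $[-N,N]^d$ and $j\in\{0,1\}$, let
\[
 T_j(\sigma,\sigma')=\psi(\sigma)\psi(\sigma')\sum_\tau\rho(\tau(0))^j\,
 e^{2\kappa\sum_x\rho(\tau(x))+2\beta\sum_e\rho((\sigma+\sigma'+\dd\tau)(e))}.
\]
Here $\psi>0$ is the square root of the Boltzmann weight of a slice, and the
$0$-form $\tau$ records the spins on the edges between two slices. Expanding the
exponential shows that the sum over $\tau$ has nonnegative Fourier coefficients
as a function of $\sigma+\sigma'$. So both matrices are positive semidefinite.
The entries of $T_0$ are positive; let $\Omega$ be its normalized
Perron--Frobenius vector.

As $N'\to\infty$, the expectation of $W_{\gamma_n}$ tends to
$\langle\Omega,(T_1/\|T_0\|)^n\Omega\rangle$. These numbers are the moments of a
probability measure on $[0,\infty)$. They are at most $1$, so the measure is
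supported in $[0,1]$. By Griffiths' inequalities the expectation is increasing in
the box, so these moments tend to $w_n$ as $N\to\infty$. Take a weak limit.
\end{proof}

\section{The renewal equation and useful bounds}\label{sec:bounds}

In this section, we turn~\eqref{eq:expansion} into a renewal equation and
estimate its kernel. In Lemmas~\ref{lem:phi}--\ref{lem:kernel}, the parameters
$t$ and $u$ may be complex. Fix $M\coloneqq100m$. For a family $b=(b_Q)$ of
numbers or bounded functions indexed by boxes, let
\[
 \|b\|\coloneqq\sup_e\sum_{Q\supseteq e}M^{2\diam Q}\sup|b_Q| ,
\]
where $e$ runs over the edges. For an edge set $\gamma$, let $\one_Q(\gamma)$ be
the indicator that $Q=Q_e$ for some $e\in\gamma$. The first lemma separates the
minimal vortices from the rest.

\begin{lemma}\label{lem:phi}
The functions $\Phi_Q$ are analytic in $(t,u)$. Their values $\Phi^0_Q$ at $u=0$
do not depend on $\ell$ and vanish for $\gamma=\emptyset$. We have
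\[
 \Phi_Q(\gamma,\ell)=\Phi^0_Q(\gamma)-2\xi\,\one_Q(\gamma+\ell)
 +\Phi^1_Q(\gamma,\ell),\qquad
 \|\Phi^0\|\leq C\eps,\quad\|\Phi^1\|\leq C\eps|\xi| .
\]
\end{lemma}

\begin{proof}
The clusters without vortices give $\Phi^0$, and the clusters $(\omega_e)$ give
the second term. By Lemma~\ref{lem:vortex}(b), every other cluster has
$\phi(\cC)=t^iu^j$ with $j\geq2d$ and $i+j>2d$. Let $\eps\leq\eps_1M^{-12}$.
Since $\diam Q(\cC)\leq6\|\cC\|$, the number $M^{2\diam Q(\cC)}|\phi(\cC)|$ is at
most $C\eps\,\eps_1^{\|\cC\|}$ for all clusters, and at most
$C\eps|\xi|\,\eps_1^{\|\cC\|}$ for those of the last kind. Now
apply~\eqref{eq:clustersum}.
\end{proof}

Next, we compute the self-energy of the static line.

\begin{lemma}\label{lem:static}
There are $\alpha=2\xi(1+O(\eps))$ and $\alpha'=O(|\xi|)$, analytic in $(t,u)$,
such that
$S_n\coloneqq\sum_Q\Phi_Q(\emptyset,\gamma_n)=-\alpha n+\alpha'+O(M^{-n})$.
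\end{lemma}

\begin{proof}
Let $e=\gamma_1$, and for $0\leq n\leq\infty$ let $\ell_n$ be the part of the
axis between $(-n,0)$ and the origin. By translation invariance,
\[
 S_{n+1}-S_n=\sum_{Q\supseteq e}
 \bigl(\Phi_Q(\emptyset,\ell_n+e)-\Phi_Q(\emptyset,\ell_n)\bigr).
\]
Let $-\alpha$ be the right-hand side for $n=\infty$. Lemma~\ref{lem:phi} gives
$\alpha=2\xi(1+O(\eps))$. The terms with $\diam Q\leq n$ are the same for
$\ell_n$ and $\ell_\infty$, so $S_{n+1}-S_n+\alpha=O(|\xi|M^{-2n})$. Let
$\alpha'$ be the sum of these numbers over $n\geq0$, and note that $S_0=0$.
\end{proof}

Put $f_Q(\gamma,\ell)\coloneqq e^{\Phi_Q(\gamma,\ell)-\Phi_Q(\emptyset,\ell)}-1$
and $f^0_Q\coloneqq e^{\Phi^0_Q}-1$. Both vanish unless $Q$ contains an edge of
$\gamma$. Since
$\one_Q(\gamma+\ell)-\one_Q(\ell)=\one_Q(\gamma)-2\cdot\one_Q(\gamma\cap\ell)$,
Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:f}
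 f_Q(\gamma,\ell)=f^0_Q(\gamma)-2\xi\,\one_Q(\gamma)+4\xi\,\one_Q(\gamma\cap\ell)
 +f^1_Q(\gamma,\ell),
\end{equation}
where $\|f^0\|\leq C\eps$ and $\|f^1\|\leq C\eps|\xi|$.

A \emph{diagram} of length $n\geq0$ from $x$ to $y$, where $x,y\in\Z^d$, is a
pair $\cD=(\gamma,\cQ)$. Here $\gamma$ is a path from $(0,x)$ to $(n,y)$, and
$\cQ$ is a finite set of boxes, each containing an edge of $\gamma$. The
\emph{excess} of $\cD$ is $r\coloneqq|\gamma|-n\geq0$. We define two weights,
\[
 \wt(\cD)\coloneqq t^r\prod_{Q\in\cQ}f_Q(\gamma,\gamma_n),\qquad
 \wt_0(\cD)\coloneqq t^r\prod_{Q\in\cQ}f_Q(\gamma,\emptyset).
\]
Let $Z_n$ be the sum of $\wt(\cD)$ over the diagrams of length $n$ from $0$ to
$0$. Expanding $\prod_Q(1+f_Q)$ in~\eqref{eq:expansion} gives
\begin{equation}\label{eq:wZ}
 w_n=t^ne^{S_n}Z_n,\qquad n\geq1 .
\end{equation}
We call $i\in\{0,\dots,n-1\}$ a \emph{cut} of $\cD$ if the hyperplane
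$\{i+\frac12\}\times\R^d$ meets exactly one edge of $\gamma$ and no box of $\cQ$.
Let $\cI(x,y)$ be the set of diagrams from $x$ to $y$, of any length, which have
no cut. The following estimate controls all sums over such diagrams.

\begin{lemma}\label{lem:irr}
If $b_Q\geq0$ and $\|b\|\leq1$, then
\[
 \sum_y\sum_{\cD\in\cI(0,y)}9^{|\gamma|}\,b(\cD)\leq2,\qquad\text{where }
 b(\cD)\coloneqq M^{-2r}\prod_{Q\in\cQ}M^{\diam Q}b_Q .
\]
\end{lemma}

\begin{proof}
Each of the $n$ hyperplanes meets an edge of $\gamma$, so at most $r$ of them
meet more than one. A box $Q$ meets at most $\diam Q$ of them. If there is no
cut, it follows that $|\gamma|=n+r\leq2r+\sum_{Q\in\cQ}\diam Q$. Hence
$b(\cD)\leq M^{-|\gamma|}\prod_{Q\in\cQ}M^{2\diam Q}b_Q$. For fixed $\gamma$, the
sum of the last product over $\cQ$ is at most $e^{|\gamma|}$. The total is
therefore at most $\sum_{j\geq0}(18em/M)^j\leq2$.
\end{proof}

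For an interval $I\subseteq\R$, let $\cI_I(x,y)$ consist of the diagrams in
$\cI(x,y)$ whose path and boxes are contained in $I\times\R^d$. With $n$ denoting
the length of $\cD$, define
\begin{align*}
 K(x,y)&\coloneqq\sum_{\cD\in\cI_{[0,n]}(x,y)}z^{n+1}\wt(\cD),&
 K_0(x,y)&\coloneqq\sum_{\cD\in\cI_{[0,n]}(x,y)}z^{n+1}\wt_0(\cD),\\
 L(y)&\coloneqq\sum_{\cD\in\cI_{(-\infty,n]}(0,y)}z^{n+1}\wt(\cD),&
 R(x)&\coloneqq\sum_{\cD\in\cI_{[0,\infty)}(x,0)}z^{n}\wt(\cD),
\end{align*}
and $A_0\coloneqq\sum_{\cD\in\cI(0,0)}z^n\wt(\cD)$. We regard $K$ and $K_0$ as
matrices indexed by $\Z^d$, $L$ as a row vector, and $R$ as a column vector. For
both vectors and matrices, $\|\cdot\|_1$ is the sum and $\|\cdot\|_\infty$ the
supremum of the absolute values of all entries. Let $\delta_0$ be the unit vector
at the origin and $P(x,y)\coloneqq\delta_0(x)\delta_0(y)$. Note that
$K_0(x,y)=K_0(y-x)$ for a function which is invariant under permutations and
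reflections of the coordinates. We write $|x|$ for the Euclidean norm.

\begin{lemma}\label{lem:kernel}
For $|z|<3$, the sums above converge absolutely, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $|A_0|\leq C$ and $\|z^{-1}L-\delta_0\|_1+\|R-\delta_0\|_1\leq C\eps$.
\item $K_0(0)=z+O(\eps)$ and
$\sum_{x\neq0}3^{|x|}\,|K_0(x)-zt\,\one(|x|=1)|\leq C\eps|t|$.
\item $K=K_0+4\xi z^4P+V$, where $\|V\|_1\leq C\eps|\xi|$.
\item $\sum_x\bigl(K_0(x)-K_0(x)|_{u=0}\bigr)=-2\xi z^4+O(\eps|\xi|)$.
\end{enumerate}
Moreover, $A_0$, $L$, $R$, $K_0(\cdot)$ and $V/\xi$ are analytic in $(z,t,u)$,
the last four with values in $\ell^1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:f}, we can choose translation invariant numbers $b_Q\geq0$ with
$\|b\|\leq1$ such that
\[
 |f_Q|,\,|f^0_Q|\leq C\eps b_Q,\qquad|f_Q-f^0_Q|\leq C|\xi|b_Q,\qquad
 |f^1_Q|\leq C\eps|\xi|b_Q .
\]
For a diagram with excess $r$ and $j$ boxes, both weights are at most
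$(C|t|)^r(C\eps)^jb(\cD)$ in absolute value. Also
$|z|^n3^{|y-x|}\leq9^{|\gamma|}$, so Lemma~\ref{lem:irr} gives absolute
convergence.

The only diagram without cuts that has $r=j=0$ is a single vertex. This gives (a)
and the estimate of $K_0(0)$. If $r=0$, then $\gamma$ is straight and $y=x$.
Suppose that $r=1$ and $j=0$. Each of the $n$ hyperplanes meets an odd number of
edges, and hence exactly one. So $n=0$, and $\gamma$ is one transverse edge. All
other diagrams with $y\neq x$ satisfy $(C|t|)^r(C\eps)^j=O(\eps|t|)$. This
proves (b).

For (c), fix a diagram $\cD$ starting at $0$, and let $\cD_x$ be its translate by
$(0,x)$. Write $\wt(\cD_x)-\wt_0(\cD_x)$ as a telescoping sum of $j$ terms. In
each term, one box $Q$ carries the factor
$f_Q(\gamma,\gamma_n)-f_Q(\gamma,\emptyset)$. This factor is at most
$C|\xi|b_Q$, and it vanishes unless the translated box meets the axis. That
happens for at most $(1+\diam Q)^d\leq CM^{\diam Q}$ values of $x$. Therefore
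\[
 \sum_x|\wt(\cD_x)-\wt_0(\cD_x)|\leq Cj|\xi|\,(C\eps)^{r+j-1}\,b(\cD).
\]
By Lemma~\ref{lem:irr}, the diagrams with $r+j\geq2$ contribute $O(\eps|\xi|)$ to
$\|K-K_0\|_1$. Those with $j=0$ contribute nothing.

In the remaining case $r=0$ and $j=1$, the path is straight and the first side of
the box is $[0,n]$. By~\eqref{eq:f} and the same estimate, we may replace the
difference of the weights by $4\xi\one_Q(\gamma\cap\gamma_n)$, with a total error
of $O(\eps|\xi|)$. This indicator is nonzero for exactly one diagram: $x=y=0$,
$n=3$, and $Q=Q_e$ for the middle edge $e$ of $\gamma_3$. This proves (c).

For (d), telescope $\wt_0-\wt_0|_{u=0}$ in the same way, without summing over
translates. The leading term is now $-2\xi\one_Q(\gamma)$, and it comes from the
same diagram.

Finally, the partial sums are analytic and uniformly bounded, so all entries are
analytic by Montel's theorem. By (c), the singularity of $V/\xi$ at $u=0$ is
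removable. A bounded $\ell^1$-valued function with analytic entries is analytic.
\end{proof}

From now on, $t$ and $u$ are positive unless we say otherwise. Put
\begin{equation}\label{eq:an}
 a_n\coloneqq t^{-n}e^{\alpha n-\alpha'}w_n,\qquad
 F(z)\coloneqq\sum_{n\geq0}a_nz^n .
\end{equation}
By Lemma~\ref{lem:spectral}, $(a_n)$ is the moment sequence of a finite measure
on $[0,\infty)$. We can now state the renewal equation.

\begin{lemma}\label{lem:renewal}
There is a function $A$, analytic and bounded by $C$ on $\{|z|<3\}$, such that
$F=A+L(1-K)^{-1}R$ for $|z|\leq1/2$.
\end{lemma}

\begin{proof}
Take a diagram from $0$ to $0$ with $j\geq1$ cuts, and delete the $j$ edges which
cross the corresponding hyperplanes. This leaves $j+1$ paths in disjoint slabs,
of which the first and the last are half-infinite. Each box lies in one of the
slabs. After translation along the axis, we obtain a diagram counted by $L$, then
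$j-1$ diagrams counted by $K$, and then one counted by $R$, with matching
endpoints. This correspondence is a bijection. The weight factorizes because
$f_Q$ depends only on the edges in $Q$, and each deleted edge accounts for one
factor $z$.

For $|z|\leq1/2$, the row sums of $K$ are at most $1/2+C\eps\leq3/4$, even if all
weights are replaced by their absolute values. Hence
$\sum_nZ_nz^n=A_0+L(1-K)^{-1}R$ there, and $|Z_n|\leq C2^n$. By~\eqref{eq:wZ} and
Lemma~\ref{lem:static}, $|a_n-Z_n|\leq C(2/M)^n$. Put
$A=A_0+\sum_n(a_n-Z_n)z^n$.
\end{proof}

It remains to study the Green function of $K_0$. For $p\in[-\pi,\pi]^d$, let
$\hat K(z,p)\coloneqq\sum_xK_0(x)\cos(p\cdot x)$ and $D\coloneqq1-\hat K$. Since
$1-\cos(p\cdot x)\leq C|x|^2\cE(p)$, Lemma~\ref{lem:kernel}(b) and Cauchy's
estimate give, for $|z|\leq2$ and complex $t,u$,
\begin{equation}\label{eq:E}
 D(z,p)=D(z,0)+tE(z,p),\quad E(z,p)=(z+O(\eps))\,\cE(p),\quad
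 \partial_zD=-1+O(\eps),
\end{equation}
with $E$ analytic in $(z,t,u)$. By Rouch\'e's theorem, $D(\cdot,0)$ has exactly
one zero $z_0=1+O(\eps)$ in $\{|z|<2\}$. It is analytic in $(t,u)$, and real for
real parameters. For $t>0$, $u\geq0$ and $0\leq z\leq z_0$, we obtain
\begin{equation}\label{eq:D}
 D(z,p)=(1+O(\eps))\bigl(z_0-z+t\,\cE(p)\bigr).
\end{equation}
For $z\in[0,z_0)$, define
\[
 g(x,y)\coloneqq\int_{[-\pi,\pi]^d}\frac{\cos(p\cdot(y-x))}{D(z,p)}\,
 \frac{dp}{(2\pi)^d},\qquad G(z)\coloneqq g(0,0).
\]
The matrix $g$ equals $(1-K_0)^{-1}$ for small $z$. It is analytic, in the norm
$\|\cdot\|_\infty$, in a complex neighborhood of $[0,z_0)$. Let a prime denote
$\partial_z$. By~\eqref{eq:E}, \eqref{eq:D} and Jensen's inequality,
\begin{equation}\label{eq:G}
 \|g\|_\infty=G\leq\frac2{z_0-z},\qquad\|g'\|_\infty=G',\qquad
 \frac{G^2}2\leq G'\leq\frac{4G}{z_0-z}.
\end{equation}
Thus $G$ increases from $G(0)=1$ to $G(z_0-)$. This limit is infinite if $d=2$,
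and equals $(1+O(\eps))J_d/t$ if $d\geq3$.

The last lemma of this section describes the singularity at $z_0$. We write
$g^{[j]}\coloneqq(z\partial_z)^jg$, and similarly for other functions of $z$. Put
\[
 k\coloneqq\lfloor d/2\rfloor\geq1,\qquad q\coloneqq k+1-d/2\in\{\tfrac12,1\}.
\]

\begin{lemma}\label{lem:green}
Fix $t>0$, and let $z=z_0e^{-s}$ with $0<s\leq1/2$. There is $C_t$, independent
of $u\geq0$, such that
\[
 \|g^{[j]}\|_\infty\leq C_t\log(1/s)\quad\text{for }0\leq j<k,\qquad
 \|g^{[k]}\|_\infty\leq C_ts^{-q}.
\]
As $(s,u)\to(0,u_\infty)$, every entry of $s^qg^{[k]}$ tends to $\Gamma(q)H$,
where $H=H(t,u_\infty)=(1+O(\eps))(4\pi t)^{-d/2}$. If $d$ is even, every entry
of $g^{[k-1]}/\log(1/s)$ tends to $H$.
\end{lemma}

\begin{proof}
We have $(z\partial_z)^jD^{-1}=j!\,(z\partial_z\hat K)^jD^{-j-1}+O(D^{-j})$, and
$D\geq ct(s+|p|^2)$ by~\eqref{eq:D}. Integrating over $p$ gives both bounds. It
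also shows that the error term contributes at most $C_t\log(1/s)$ to $g^{[k]}$.

By symmetry and Lemma~\ref{lem:kernel}(b),
$s^{-1}D(z_0e^{-s},\sqrt s\,p)\to a+b|p|^2$, where
\[
 a=z_0\,\partial_z\hat K(z_0,0)=1+O(\eps),\qquad
 b=\frac1{2d}\sum_x|x|^2K_0(x)=t(1+O(\eps))
\]
are evaluated at $u=u_\infty$ and $z=z_0$. Rescale $p$ by $\sqrt s$. By dominated
convergence, every entry of $s^qg^{[k]}$ tends to
\[
 \int_{\R^d}\frac{k!\,a^k}{(a+b|p|^2)^{k+1}}\frac{dp}{(2\pi)^d}
 =a^k\int_0^\infty\frac{y^ke^{-ay}}{(4\pi by)^{d/2}}\,dy
 =\Gamma(q)\frac{a^{d/2-1}}{(4\pi b)^{d/2}}\eqqcolon\Gamma(q)H .
\]
If $d$ is even, then $q=1$, and the last claim follows by integrating
$g^{[k]}=-\partial_sg^{[k-1]}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:seq}}\label{sec:proof}

In this section, we find the first singularity of $F$ and deduce the asymptotics
of $w_n$. There will either be a pole to the left of $z_0$, or a singularity at
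$z_0$ inherited from $g$. Define
\begin{equation}\label{eq:cbar}
 \bar c_{\beta,\kappa}\coloneqq-\log t+\alpha+\log z_0,\qquad\text{so that}\qquad
 w_n=e^{\alpha'}e^{-\bar c_{\beta,\kappa}n}\,a_nz_0^n .
\end{equation}

\subsection{A key lemma for the generating function}

Let $I$ be the interval $\{z\in[0,z_0):\xi G(z)<1\}$. For $z\in I$ we have
$\|g\|_\infty\|V\|_1\leq C\eps$, so Neumann series define
\[
 X\coloneqq(1-gV)^{-1},\quad Y\coloneqq(1-Vg)^{-1},\quad h\coloneqq Xg=gY,\quad
 \Theta(z)\coloneqq4\xi z^4h(0,0).
\]
The rows of $X-1$ and the columns of $Y-1$ have $\ell^1$-norm $O(\eps)$. By
Lemma~\ref{lem:kernel}(a),
\begin{equation}\label{eq:close}
 z^{-1}LX,\ \delta_0X,\ YR\text{ and }Y\delta_0
 \text{ are within $O(\eps)$ of $\delta_0$ in $\ell^1$.}
\end{equation}

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On $I$, each of $h(0,0)$, $z^{-1}(Lh)(0)$ and $(hR)(0)$ equals
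$(1+O(\eps))G$, and $h'(0,0)=(1+O(\eps))G'$. In particular, $\Theta$ is strictly
increasing.
\item If $z\in I$ and $\Theta(z)<1$, then the radius of convergence of $F$
exceeds $z$, and
\begin{equation}\label{eq:F}
 F=A+LhR+\frac{4\xi z^4\,(Lh)(0)\,(hR)(0)}{1-\Theta}.
\end{equation}
\item If $\Theta(z_*)=1$ for some $z_*\in I$, then there is $C_*\geq c(z_0-z_*)$
such that $a_nz_*^n-C_*$ is nonnegative and tends to zero exponentially fast.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first three claims follow from~\eqref{eq:close} and
$\|g\|_\infty=g(0,0)$. Differentiating $h=(1-gV)^{-1}g$ gives
\begin{equation}\label{eq:hprime}
 h'=Xg'Y+hV'h .
\end{equation}
The $(0,0)$ entry of the first term is $(1+O(\eps))G'$, by~\eqref{eq:close} and
$\|g'\|_\infty=g'(0,0)$. By Cauchy's estimate and~\eqref{eq:G}, the second term
is $O(\eps\xi G^2)=O(\eps G')$.

(b) For small $z$ we have $h=(1-K_0-V)^{-1}$. Hence
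$(1-K)^{-1}=h+4\xi z^4hPh/(1-\Theta)$, and~\eqref{eq:F} follows from
Lemma~\ref{lem:renewal}. The right-hand side of~\eqref{eq:F} is analytic in a
neighborhood of the interval $\{z\in I:\Theta(z)<1\}$. Since $a_n\geq0$,
Pringsheim's theorem says that the radius of convergence of $F$ is a singular
point of $F$. It therefore cannot lie in this interval.

(c) By (a), $G(z_*)\geq c/\xi$, so $z_*\geq1/2$ by~\eqref{eq:G}. Since
$G\leq G^2\leq2G'$, part (a) also gives $0<\Theta'(z_*)\leq C\xi G'(z_*)$. Thus
the right-hand side of~\eqref{eq:F} has a simple pole at $z_*$, and
\[
 C_*\coloneqq\lim_{z\uparrow z_*}(1-z/z_*)F(z)\geq c\,\frac{G(z_*)^2}{G'(z_*)}
 \geq c(z_0-z_*).
\]
The measure with moments $a_n$ is supported in $[0,1/z_*]$, because $F$ converges
on $[0,z_*)$. By dominated convergence, $C_*$ is its mass at $1/z_*$. So the
power series $F(z)-C_*/(1-z/z_*)$ has nonnegative coefficients. It is regular at
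$z_*$, and by Pringsheim's theorem its radius of convergence exceeds $z_*$.
\end{proof}

\subsection{The critical curve}

We now fix a small $t_0>0$, and then a small $u_0>0$. If $d\geq3$, we require
that $8J_du_0^{2d}<t_0$. We define $\kappa_0$ and $\beta_0$ by
$\tanh2\kappa_0=t_0$ and $e^{-4\beta_0}=u_0$, and assume that $t<t_0$ and
$u<u_0$.

\begin{lemma}\label{lem:curve}
If $d=2$, the equation $\Theta(z)=1$ has a solution in $I$. If $d\geq3$, there is
a real analytic function $t_*(u)=4J_d\xi(1+O(u))$ with the following properties.
If $t<t_*$, the equation has a solution in $I$. If $t\geq t_*$, then
$\xi G(z_0-)<1$ and $\Theta(z_0-)\leq1$, with equality exactly when $t=t_*$.
\end{lemma}

\begin{proof}
Suppose first that $d=2$, or that $d\geq3$ and $t\leq2J_d\xi$. Then
$\xi G(0)<1/3<\xi G(z_0-)$, so $\xi G(z)=1/3$ for some $z\in I$.
By~\eqref{eq:G}, $z_0-z\leq6\xi$. Hence $\Theta(z)=\frac43(1+O(\eps))>1$. Since
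$\Theta(0)=0$, there is a solution.

Now let $d\geq3$ and $\theta\coloneqq\xi/t\leq1/(2J_d)$. Then $\xi G(z_0-)<1$, so
$I=[0,z_0)$. As $z\uparrow z_0$, the matrix $tg$ converges in
$\|\cdot\|_\infty$ to the matrix $\tilde g$ obtained by replacing $D(z,p)$ with
$E(z_0,p)$ in the definition of $g$. Thus $\Theta(z_0-)=\theta\,T(\theta,t,u)$,
where
\[
 T(\theta,t,u)\coloneqq4z_0^4\,
 \bigl[\bigl(1-\theta\,\tilde g\,(V/\xi)|_{z=z_0}\bigr)^{-1}\tilde g\bigr](0,0).
\]
Regard $\theta,t,u$ as independent complex variables. By~\eqref{eq:E} and
Lemma~\ref{lem:kernel}, $T$ is analytic for $|\theta|<1/J_d$ and $(t,u)$ in a
fixed neighborhood of the origin, and $T=4J_d+O(\eps)$ there. In the range we
consider, Cauchy's estimates give $\partial_\theta T=O(\eps)$ and
$\partial_tT=O(1)$. For fixed $u$, it follows that
\[
 t\frac{d}{dt}\Theta(z_0-)
 =-\theta\,(T+\theta\,\partial_\theta T-t\,\partial_tT)
 =-\theta\,(4J_d+O(\eps))<0 .
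\]
Moreover, $\Theta(z_0-)$ equals $2+O(\eps)$ at $t=2J_d\xi$, and $\frac12+O(\eps)$
at $t=8J_d\xi$. So it equals $1$ at exactly one point $t_*$, which lies between
these two values. This point is analytic in $u$ by the implicit function theorem,
and $t_*=\xi T=4J_d\xi(1+O(u))$.
\end{proof}

\subsection{Asymptotics without a bound state}

When the relevant singularity is at $z_0$, we use the following version of
Karamata's Tauberian theorem. It allows the parameters to depend on $n$.

\begin{lemma}\label{lem:tauber}
For each $n$, let $(b_{n,j})_{j\geq0}$ be the moment sequence of a finite measure
on $[0,\infty)$. Let $i\geq0$ be an integer, $\varrho>0$, and $\Lambda_n>0$.
Suppose that
\[
 \lim_{n\to\infty}\frac1{n\Lambda_n}\sum_{j\geq0}(j/n)^i\,b_{n,j}\,e^{-yj/n}
 =\Gamma(\varrho)y^{-\varrho}\qquad\text{for all }y>0 .
\]
Then $b_{n,n}\sim\Lambda_n$.
\end{lemma}

\begin{proof}
For large $n$ the sum is finite at $y=1$. The $n$th measure is then supported in
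$[0,e^{1/n}]$, so $b_{n,j+1}\leq e^{1/n}b_{n,j}$. Let $\nu_n$ put the mass
$(j/n)^ib_{n,j}/(n\Lambda_n)$ at $j/n$. By the continuity theorem for Laplace
transforms~\cite[Section~XIII.1]{Fel}, the $\nu_n$-measure of each bounded
interval converges to its measure under $x^{\varrho-1}dx$. For $0<\delta<1$,
\begin{align*}
 \nu_n((1,1+\delta])&\leq(\delta+o(1))(1+\delta)^ie^{\delta}\,b_{n,n}/\Lambda_n,\\
 \nu_n((1-\delta,1])&\geq(\delta-o(1))(1-\delta)^ie^{-\delta}\,b_{n,n}/\Lambda_n.
\end{align*}
Let $n\to\infty$, and then $\delta\to0$.
\end{proof}

We next compute the limits at $z_0$ of the terms in~\eqref{eq:F}. Write
$\Sigma(\cdot)$ for the sum of all entries of a vector or matrix, and put
$t_*(0)=0$. For $d=2$, define
\begin{equation}\label{eq:lambda}
 v\coloneqq\Sigma(V/\xi)=O(t),\qquad
 \lambda_\kappa\coloneqq\frac1{H\,(4z_0^4+v)}=\pi t\,(1+O(t)),
\end{equation}
where everything is evaluated at $u=0$ and $z=z_0$. Note that
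$\lambda_\kappa H<1$.

\begin{lemma}\label{lem:limits}
Fix $t$. Let $s_n>0$ tend to $0$, let $u_n\to u_\infty\in[0,u_0)$, and evaluate
all functions at $u=u_n$ and $z=z_0e^{-s_n}$. Assume one of the following.
\begin{enumerate}[label=(\Alph*)]
\item $d\geq3$ and $t\geq t_*(u_\infty)$.
\item $d=2$, $u_\infty=0$, and $\xi\log(1/s_n)\to\lambda<1/H$.
\end{enumerate}
Then $z\in I$ for large $n$. The vectors $LX$, $\delta_0X$, $YR$ and $Y\delta_0$
converge in $\ell^1$, and the numbers $\xi(Lh)(0)$, $\xi(hR)(0)$ and $\Theta$
converge. The limits depend only on $t$, $u_\infty$ and $\lambda$. In case (A),
$\lim\Theta<1$ if $t>t_*(u_\infty)$. In case (B), with
$\varsigma\coloneqq(1-\lambda Hv)^{-1}$ and $L_\infty\coloneqq\lim L$,
\begin{equation}\label{eq:limB}
\begin{aligned}
 \Sigma(LX)&\to\varsigma\,\Sigma(L_\infty),&
 \Sigma(\delta_0X)&\to\varsigma,\\
 \xi(Lh)(0)&\to\varsigma\lambda H\,\Sigma(L_\infty),\qquad&
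 1-\Theta&\to1-4z_0^4\varsigma\lambda H=\varsigma\,(1-\lambda/\lambda_\kappa),
\end{aligned}
\end{equation}
and the corresponding formulas hold for $R$ and $Y$.
\end{lemma}

\begin{proof}
The matrix $\xi g$ converges entrywise. In case (A), the limit is its value at
$u_\infty$ and $z_0$, by~\eqref{eq:D} and dominated convergence. In case (B),
every entry tends to $\lambda H$ by Lemma~\ref{lem:green}. In both cases
$\|\xi g\|_\infty=\xi G$ has a limit less than $1$, where in case (A) we use
Lemma~\ref{lem:curve}. By Lemma~\ref{lem:kernel}, $L$, $R$ and $V/\xi$ converge
in $\ell^1$. Since $gV=(\xi g)(V/\xi)$, all the convergence claims follow by
dominated convergence in the Neumann series.

In case (A), the limit of $\Theta$ is $0$ if $u_\infty=0$, and otherwise it is
the number $\Theta(z_0-)$ of Lemma~\ref{lem:curve}. In case (B), the limit of
$gV$ multiplies constant column vectors by $\lambda Hv$, so the limit of $X$
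multiplies them by $\varsigma$. This gives~\eqref{eq:limB}. The same holds for
$Y$ and constant row vectors.
\end{proof}

\begin{proposition}\label{prop:oz}
Fix $t$, and let $u_n\to u_\infty\in[0,u_0)$. Assume that $d\geq3$ and
$t>t_*(u_\infty)$, or that $d=2$ and $u_n^{2d}\log n\to\lambda<\lambda_\kappa$.
Then, with $u=u_n$,
\[
 a_nz_0^n\sim\mathcal A\,n^{-d/2},
\]
where $\mathcal A\in(0,\infty)$ depends only on $t$, $u_\infty$ and $\lambda$. If
$d=2$, then $(1-\lambda/\lambda_\kappa)^2\mathcal A$ depends only on $t$.
\end{proposition}

\begin{proof}
Fix $y>0$ and apply Lemma~\ref{lem:limits} with $s_n=y/n$. In this proof,
implicit constants may depend on $t$, $y$ and the sequence $(u_n)$. Since
$\lim\Theta<1$, formula~\eqref{eq:F} holds near $z=z_0e^{-y/n}$ for large $n$.

Apply $(z\partial_z)^k$ to~\eqref{eq:F}, using $X'=X(gV)'X$. The result is a
finite sum of products. Their factors are the matrices $g^{[j]}$ with $j\leq k$,
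together with $X$, $(1-\Theta)^{-1}$, $\xi z^4$, and $A,L,R,V$ and their
derivatives. All factors except the $g^{[j]}$ are bounded uniformly in $n$: the
rows of $X$ are bounded in $\ell^1$, and so are the derivatives of $L,R,V$, by
Cauchy's estimates. By Lemma~\ref{lem:green}, the products without a factor
$g^{[k]}$ are $O((\log n)^C)$.

In the other products, all $k$ derivatives fall on the same copy of $g$. Their
sum is therefore the first variation of~\eqref{eq:F} with respect to $g$ in the
direction $g^{[k]}$. As in~\eqref{eq:hprime}, the variation of $h$ is
$Xg^{[k]}Y$. With $\tau\coloneqq4\xi z^4/(1-\Theta)$, we obtain
$F^{[k]}=\tilde L\,g^{[k]}\tilde R+O((\log n)^C)$, where
\[
 \tilde L\coloneqq\bigl(L+\tau\,(Lh)(0)\,\delta_0\bigr)X,\qquad
 \tilde R\coloneqq Y\bigl(R+\tau\,(hR)(0)\,\delta_0\bigr).
\]
These vectors converge in $\ell^1$ by Lemma~\ref{lem:limits}. The numbers $\tau$,
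$(Lh)(0)$ and $(hR)(0)$ are positive, so~\eqref{eq:close} gives
$\Sigma(\tilde L),\Sigma(\tilde R)\geq1/2$ for large $n$. Hence
\[
 \mathcal A\coloneqq H\lim_{n\to\infty}\Sigma(\tilde L)\,\Sigma(\tilde R)
 \in(0,\infty),
\]
and this number does not depend on $y$. By Lemma~\ref{lem:green} and dominated
convergence,
\[
 \sum_{j\geq0}j^k\,a_jz_0^j\,e^{-yj/n}=F^{[k]}\sim
 \mathcal A\,\Gamma(q)\,(y/n)^{-q}.
\]
Now apply Lemma~\ref{lem:tauber} with $i=k$, $\varrho=q$ and
$\Lambda_n=\mathcal An^{q-k-1}=\mathcal An^{-d/2}$.

Finally, if $d=2$, then~\eqref{eq:limB} gives
\[
 \lim\Sigma(\tilde L)=\varsigma\,\Sigma(L_\infty)
 \lim\Bigl(1+\frac\Theta{1-\Theta}\Bigr)
 =\frac{\Sigma(L_\infty)}{1-\lambda/\lambda_\kappa},
\]
and likewise for $\tilde R$. The limits of $L$ and $R$ depend only on $t$.
\end{proof}

On the critical curve, the denominator in~\eqref{eq:F} vanishes at $z_0$, and
this changes the correction.

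\begin{proposition}\label{prop:crit}
Let $d\geq3$ and $t=t_*(u)$. Then $a_nz_0^n$ is asymptotic to a positive constant
times $n^{-1/2}$ if $d=3$, times $1/\log n$ if $d=4$, and times $1$ if $d\geq5$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $u$. Let $z=z_0e^{-s}$ with
$s\downarrow0$. Put $\varphi(s)=s^{-1/2}$ if $d=3$, $\varphi(s)=\log(1/s)$ if
$d=4$, and $\varphi(s)=1$ if $d\geq5$. By~\eqref{eq:hprime},
\[
 \Theta^{[1]}=4\Theta+4\xi z^4\bigl(Xg^{[1]}Y+hV^{[1]}h\bigr)(0,0).
\]
The matrices $g$ and $h$ converge in $\|\cdot\|_\infty$. The vectors $\delta_0X$
and $Y\delta_0$ converge in $\ell^1$, and their sums are $1+O(\eps)$.

If $d\in\{3,4\}$, Lemma~\ref{lem:green} shows that $g^{[1]}/\varphi(s)$ is
bounded and that all its entries tend to the same positive number. If $d\geq5$,
then $g^{[1]}$ converges in $\|\cdot\|_\infty$, because $\cE^{-2}$ is integrable,
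and $\Theta^{[1]}\geq4\Theta\to4$ by Lemma~\ref{lem:key}(a). In all cases,
$\Theta^{[1]}\sim c_1\varphi(s)$ with $c_1>0$. Since $\Theta(z_0-)=1$,
integration gives $1-\Theta\sim c_2s\varphi(s)$ with $c_2>0$.

In~\eqref{eq:F}, the first two terms stay bounded and the numerator has a
positive limit. Thus $F\sim c_3/(s\varphi(s))$ with $c_3>0$. Apply
Lemma~\ref{lem:tauber} with $i=0$ and
$\Lambda_n=c_3/(\Gamma(\varrho)\varphi(1/n))$, where $\varrho=1/2$ if $d=3$ and
$\varrho=1$ otherwise.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\geq4$, define $\kappa_*$ by $\tanh2\kappa_*(\beta)=t_*(e^{-4\beta})$. Its
analyticity and its expansion follow from Lemma~\ref{lem:curve}.

If $m=3$ or $\kappa<\kappa_*(\beta)$, Lemma~\ref{lem:curve} provides a point
$z_*\in I$ with $\Theta(z_*)=1$. Lemma~\ref{lem:key}(c) and~\eqref{eq:an} then
give~\eqref{eq:main}, with an exponentially small relative error and with
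\[
 p_{\beta,\kappa}=1,\qquad C_{\beta,\kappa}=e^{\alpha'}C_*,\qquad
 c_{\beta,\kappa}=-\log t+\alpha+\log z_* .
\]
If $\kappa>\kappa_*(\beta)$, we use Proposition~\ref{prop:oz} with the constant
sequence $u_n=u$. If $\kappa=\kappa_*(\beta)$, we use
Proposition~\ref{prop:crit}. In both cases~\eqref{eq:cbar} gives~\eqref{eq:main}
with $c_{\beta,\kappa}=\bar c_{\beta,\kappa}$. Finally,
$c_{\beta,\kappa}=-\log t+O(1)>0$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
By Lemma~\ref{lem:kernel}(d) and $\partial_zD=-1+O(\eps)$, we have
$z_0-z_0|_{u=0}=2\xi(1+O(\eps))$, also for complex parameters. Together with
Lemma~\ref{lem:static}, this shows that
$(\bar c_{\beta,\kappa}-\bar c_{\infty,\kappa})/\xi$ extends to an analytic
function of $(t,u)$ near the origin, equal to $4+O(\eps)$. Let $c'_\kappa$ be its
value at $u=0$. This gives~\eqref{eq:rate}, with $\bar c_{\infty,\kappa}$ in
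place of $c_\kappa$.

Since $\alpha'\to0$ as $\beta\to\infty$, Proposition~\ref{prop:oz}
and~\eqref{eq:cbar} give the two convergence statements, with a constant
$\mathcal A_\kappa\in(0,\infty)$ in place of $C_\kappa$. This constant does not
depend on the sequence $(\beta_n)$. The expansion of $\lambda_\kappa$ follows
from~\eqref{eq:lambda}. Since each $w_n$ is continuous at $u=0$, we can let
$\beta_n$ grow so fast that $n\xi_{\beta_n}\to0$ and
$\langle W_{\gamma_n}\rangle_{\beta_n,\kappa}\sim
\langle W_{\gamma_n}\rangle_{\infty,\kappa}$. Comparing with~\eqref{eq:ising}, we
find that $\bar c_{\infty,\kappa}=c_\kappa$ and $\mathcal A_\kappa=C_\kappa$.

It remains to treat the case $m=3$ and
$\liminf_n\xi_{\beta_n}\log n>\lambda_\kappa$. Choose $\lambda$ strictly between
these two numbers, with $\lambda H<1$, and put
$s_n=e^{-\lambda/\xi_{\beta_n}}$. Then $s_n\to0$, and there is $\vartheta<1$ such
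that $s_n\geq n^{-\vartheta}$ for large $n$. By Lemma~\ref{lem:limits}, for large
$n$ the point $z_0e^{-s_n}$ lies in $I$, and $\Theta>1$ there. So $\Theta(z_*)=1$
for some $z_*<z_0e^{-s_n}$. Lemma~\ref{lem:key}(c) yields
\[
 a_nz_0^n\geq c\,(z_0-z_*)\,(z_0/z_*)^n\geq c\,n^{-\vartheta}e^{n^{1-\vartheta}} .
\]
By~\eqref{eq:cbar}, $r_n$ grows faster than any power of $n$.
\end{proof}

\end{document}
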